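# The prediction time and the landing spread of a free-fall disk with fluctuating parameters

Claude

*Autonomous unpublished manuscript*

**Abstract** In simulations of the Andersen–Pesavento–Wang model, Xu et al. found that a chaotic fall stays predictable for longer when a parameter error fluctuates than when it is constant. They also found that the spread of the landing position grows first exponentially and then linearly. We turn the first observation into a theorem and correct the second. Along a fall with one positive Lyapunov exponent $\lambda$, and under a non-degeneracy condition, every small error history is equivalent to one explicit constant error, up to and beyond the prediction time. Noise of size $\epsilon$ and short correlation time $h$ acts as a constant error of size proportional to $\epsilon\sqrt h$, so it gains a time of about $(2\lambda)^{-1}\ln(1/h)$. For the late stage we assume no chaos and cover the parameter values of Xu et al. When the torque coefficient fluctuates, the landing positions either split into finitely many clusters or spread like $\sqrt t$. A normal limit law with linearly growing width is impossible.

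**Key words** free fall; parametric noise; prediction time; Lyapunov exponent; central limit theorem

**AMS Subject Classifications** 37D45, 37H10, 34F05, 60F05

**Nomenclature**

| Symbol | Meaning |
|---|---|
| $V=(u,v)$, $\theta$, $\omega$ | Velocity in the body frame, angle, angular velocity |
| $x$, $\sigma$ | Horizontal position and its standard deviation |
| $\delta(t)$, $\epsilon$, $h$ | Relative parameter error, its size, its correlation time |
| $\lambda$, $g$ | Positive Lyapunov exponent, sensitivity function |
| $T(\vartheta)$ | Prediction time at tolerance $\vartheta$ |
| $C$, $c$ | Positive constants that may change from line to line |

## 1 Introduction

A thin disk released in a fluid may descend steadily, flutter, tumble or move chaotically [4]. Its landing position is random in practice, and the distribution has been measured for coins in water [5]. The Andersen–Pesavento–Wang (APW) model [2, 3] reproduces the four modes with a small system of ordinary differential equations. Numerical error in this model can be suppressed [6], but its coefficients are fitted to data and remain uncertain.

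Xu, Zhang, Li, Li and Liao [1] studied this uncertainty by Monte Carlo simulation. They compared a constant error (the temporal invariant model) with a fluctuating one (the temporal variant model) and reported three findings. The prediction time is linear in $\ln\epsilon$, with similar slopes in both models. It is longer in the temporal variant model. At late times the horizontal position is normally distributed, with a linearly growing standard deviation.

Model error in chaotic systems has been analysed through finite-size Lyapunov exponents [7] and through linearized error equations [8]. The logarithmic law and the use of a linear response formula are familiar from that work. Rigorous escape times are known near an unstable equilibrium, for white noise [9] and for fast random switching in one dimension [10]. The latter is the closest precedent for our dependence on $h$. For long times, ergodic theorems for randomly switched systems rest on bracket conditions [11, 12] and, near a common equilibrium, on growth of the linearized process in all its stationary regimes [13]. That growth fails here, because the APW equilibria are saddles whose linearization does not feel the noise. We know of no earlier theorem on these questions for the APW model.

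We prove three results. Theorem 1 reduces an error history to one constant error in the full nonlinear system. Theorem 2 gives the slope of the prediction time and the size of the gain seen in [1]. Theorem 3 gives the late-time law of the temporal variant model.

Section 2 sets out the models. Section 3 treats a single trajectory and then ensembles. Section 4 treats the randomness stage, and Section 5 returns to the replicability of experiments.

## 2 Mathematical model

### 2.1 The APW model

With $I=I^*$, $J=(2I+1)/8$ and $z=(u,v,\omega,\theta)$, the equations are

$$
\begin{aligned}
I\dot u&=(I+1)\omega v-\Gamma v-\sin\theta-F_u,\\
(I+1)\dot v&=-I\omega u+\Gamma u-\cos\theta-F_v,\\
J\dot\omega&=-uv-(\mu_1+\mu_2|\omega|)\omega,\qquad \dot\theta=\omega,
\end{aligned}\tag{1}
$$

together with $\dot x=H(z):=u\cos\theta-v\sin\theta$. Here

$$
\Gamma=\frac2\pi\Big(C_R\omega-C_T\frac{uv}{|V|}\Big),\qquad
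(F_u,F_v)=\frac1\pi\Big(A-B\frac{u^2-v^2}{|V|^2}\Big)|V|V .
$$

We assume $I,\mu_2>0$, $A>B\ge0$ and $C_T,C_R,\mu_1\ge0$. The standard values [3, 6] are

$$C_T=1.2,\quad C_R=\pi,\quad A=1.4,\quad B=1,\quad \mu_1=\mu_2=0.2,\tag{2}$$

and [1] takes $I=2.2$.

Write (1) as $\dot z=f(z)$. Its non-smooth terms are homogeneous of degree two in $V$ or in $\omega$, so $Df$ is locally Lipschitz. The energy $E=\frac12(Iu^2+(I+1)v^2+J\omega^2)$ satisfies

$$\dot E\le |V|-\frac{A-B}{\pi}|V|^3-\mu_2|\omega|^3.\tag{3}$$

### 2.2 The perturbation models

Let one parameter $P\in\{C_T,C_R,A,B,\mu_1,\mu_2\}$ be replaced by $P(1+\delta(t))$. Since $f$ is affine in $P$,

$$\dot z=f(z)+\delta(t)b(z),\qquad b=P\,\partial_Pf.\tag{4}$$

We call $\delta$ admissible if $|\delta|\le\delta_{\max}$, where $\delta_{\max}<1$ is fixed so that $A-B$ stays positive. By (3), a large set $K=\{E\le E_0\}$ containing $z(0)$ is forward invariant for all admissible $\delta$. We cut off $f$ and $b$ outside a neighbourhood of $K$, and let $L$ be the Lipschitz constant of $f$.

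Let $\xi_0,\xi_1,\dots$ be independent copies of a bounded variable with mean $0$ and variance $1$, such as a rescaled truncated normal. Let $\epsilon$ be small enough that $\epsilon\xi_0$ is admissible.

- In the *temporal invariant model*, $\delta\equiv\epsilon\xi_0$.
- In the *temporal variant model*, $\delta$ takes the values $\epsilon\xi_0,\epsilon\xi_1,\dots$ in turn and is refreshed at the times of an independent Poisson process of rate $1/h$. Thus $\mathbb E\,\delta(s)\delta(t)=\epsilon^2e^{-|t-s|/h}$.

The time structure of the noise is not specified in [1]. We let $T(\vartheta)$ be the first time at which $\sigma(t)\ge\vartheta$. The times $T_{ti}$ and $T_{tv}$ of [1] correspond to $\vartheta=1$.

## 3 Chaotic falling under parameter errors

### 3.1 Single trajectory

Let $Z^\delta=(z^\delta,x^\delta)$ be the fall with error $\delta$ from a fixed initial state. We express the chaos of the reference fall $z^0$ as follows.

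**(H)** The equation $\dot e=Df(z^0(t))e$ has a basis of solutions $e_1,\dots,e_4$, with dual basis $w_1,\dots,w_4$, such that $t^{-1}\ln|e_i|\to\lambda_i$ and $t^{-1}\ln|w_i|\to-\lambda_i$. Moreover $\lambda:=\lambda_1>0\ge\lambda_2,\lambda_3,\lambda_4$.

By Oseledets' theorem [14], (H) holds almost everywhere for any ergodic invariant measure with exactly one positive exponent. Put $e=e_1$, $w=w_1$ and

$$
g(t)=w(t)\cdot b(z^0(t)),\quad m=\int_0^\infty g\,dt,\quad
\alpha[\delta]=\int_0^\infty g\delta\,dt,\quad e_x(t)=\int_0^tDH(z^0)e\,ds .
$$

The function $g$ decays exponentially. We measure an error by its integral:

$$\Xi(t)=\int_0^t\delta\,ds,\qquad \|\delta\|=\sup_{t\ge0}\frac{|\Xi(t)|}{1+t}.$$

A rapidly fluctuating error has small norm even if its amplitude is not small.

For small $\rho>0$ put $\ell=\lambda^{-1}\ln(1/\rho)$. We write $X\lesssim Y$ if, for every $\eta>0$, we have $X\le C_\eta\rho^{-\eta}Y$ for all small $\rho$, uniformly in $\delta$ and in $t\le2\ell$. This notation absorbs all subexponential functions of $t$.

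**Theorem 1.** Assume (H). Let $\delta$ be admissible with $\|\delta\|\le\rho$, and fix $0<\beta<1/2$.

(i) For $t\le(1-\beta)\ell$,
$$|Z^\delta(t)-Z^0(t)-\alpha[\delta]\,(e(t),e_x(t))|\lesssim\rho+\rho^2e^{2\lambda t}.$$

(ii) If $m\ne0$, the constant error $a=\alpha[\delta]/m$ satisfies
$$|Z^\delta(t)-Z^a(t)|\lesssim\rho\,e^{L\max(t-\ell,0)}\qquad(t\le2\ell).$$

(iii) If $\alpha[\delta]=0$, then $|Z^\delta(t)-Z^0(t)|\lesssim\rho^{2\beta}$ for $t\le(2-4\beta)\ell$.

The linear response reaches order one near $t=\ell$. By (ii), the falls $Z^\delta$ and $Z^a$ still agree to $\rho^{1-o(1)}$ at that time, and they stay close for a further time proportional to $\ell$.

*Proof.* It suffices to estimate $z$. The estimates for $x$ follow by integrating $H$.

We first remove the rapid part of the noise by the Doss–Sussmann change of variables [15]. Let $\psi_s$ be the flow of $b$, and write $z^\delta(t)=\psi_{\Xi(t)}(\tilde z(t))$. Then $|z^\delta-\tilde z|\lesssim\rho$. Since $Df$ and $Db$ are Lipschitz,

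$$
\dot{\tilde z}=(D\psi_\Xi)^{-1}f(\psi_\Xi\tilde z)=f(\tilde z)+p(t,\tilde z)+O(\Xi^2),\qquad p=\Xi\,(Df\,b-Db\,f).\tag{5}
$$

Both $|p|$ and the Lipschitz constant of $p$ in $z$ are $\lesssim\rho$. Hence $\Delta=\tilde z-z^0$ obeys

$$\dot\Delta=Df(z^0)\Delta+p(t,z^0)+r,\qquad |r|\lesssim(|\Delta|+\rho)^2.\tag{6}$$

The propagator is $\Phi(t,s)=\sum_i e_i(t)w_i(s)^{\mathsf T}$. For $s\le t$, (H) gives

$$|\Phi(t,s)|\lesssim e^{\lambda(t-s)},\qquad|\Phi(t,s)-e(t)w(s)^{\mathsf T}|\lesssim1 .$$

Since $\dot g=-w\cdot(Df\,b-Db\,f)$, integration by parts gives $\int_0^\infty w\cdot p(s,z^0)\,ds=\alpha[\delta]$. In particular $|\alpha|\le C\rho$. The part of this integral beyond time $t$ is $\lesssim\rho e^{-\lambda t}$. Therefore

$$\Big|\int_0^t\Phi(t,s)p(s,z^0)\,ds-\alpha e(t)\Big|\lesssim\rho.\tag{7}$$

(i) Put $\Theta(t)=\rho e^{\lambda t}$, so that $\Theta\le\rho^\beta$ on the stated interval. As long as $|\Delta|\le\rho^{-\beta/4}\Theta$, Duhamel's formula gives
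$$|\Delta|\lesssim\Theta+\rho^{-\beta/2}\Theta^2\lesssim\Theta .$$
For small $\rho$ this improves the assumed bound, so by continuity it holds throughout. The contribution of $r$ is then $\lesssim\Theta^2$, and (7) proves (i).

(ii) The constant error has $\|a\|=|a|\le C\rho$ and $\alpha[a]=\alpha[\delta]$. Let $\Delta'$ be the difference of the two transformed solutions. For $t\le(1-\beta)\ell$, both are within $\lesssim\Theta$ of $z^0$. Subtracting the two equations (5) gives

$$\dot\Delta'=Df(z^0)\Delta'+(p^\delta-p^a)(t,z^0)+r',\qquad|r'|\lesssim\Theta|\Delta'|+\rho\Theta .$$

The terms $\alpha e(t)$ in (7) cancel. Also $e^{\lambda(t-s)}\Theta(s)=\Theta(t)\le\rho^\beta$. Duhamel's formula thus gives $\sup|\Delta'|\lesssim\rho+\rho^\beta\sup|\Delta'|$, so $|\Delta'|\lesssim\rho$ on this interval.

At later times, Gronwall's inequality applied to (5) gives
$$|\Delta'(t)|\lesssim\rho\, e^{L(t-(1-\beta)\ell)}=\rho^{1-\beta L/\lambda}e^{L(t-\ell)} .$$
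Since $\beta$ may be arbitrarily small, (ii) follows.

(iii) Put $\Theta_1(t)=\rho^{1-\beta}+\rho^{2-3\beta}e^{\lambda t}$, which is at most $2\rho^\beta$ on the stated interval. As long as $|\Delta|\le\Theta_1$, equations (6) and (7) give
$$|\Delta|\lesssim\rho+\rho^{2-2\beta}e^{\lambda t}+\rho^{4-6\beta}e^{2\lambda t}\lesssim\rho^\beta\Theta_1 .$$
By continuity this holds throughout. ∎

### 3.2 Stochastic predictability

For the temporal invariant model put $\rho=\epsilon$ and $\gamma=|m|$. For the temporal variant model with $h\le1$, put $\rho=\epsilon\sqrt h$ and

$$
\gamma^2=\int_0^\infty\!\!\int_0^\infty g(s)g(t)e^{-|t-s|/h}\,ds\,dt=\frac1{2\pi}\int_{\mathbb R}\frac{2h\,|\hat g(\nu)|^2}{1+h^2\nu^2}\,d\nu,\tag{8}
$$

where $\hat g$ is the Fourier transform of $g$ extended by zero. In both models $\alpha[\delta]$ has mean zero and standard deviation $\epsilon\gamma$.

By (8), $\gamma^2/h$ increases to $2\int g^2$ as $h$ decreases to $0$. When $m\neq0$, the ratio $\kappa=\gamma/|m|$ therefore satisfies

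$$\kappa^2\le\frac h{h_*},\qquad\kappa^2\sim\frac h{h_*}\quad(h\to0),\qquad h_*=\frac{m^2}{2\int_0^\infty g^2\,dt}.\tag{9}$$

One statement below requires the instability to be visible in the horizontal position:

**(O)** $t^{-1}\ln\max_{s\le t}|e_x(s)|\to\lambda$.

**Theorem 2.** Assume (H) and let $\rho\to0$. In the temporal variant model this includes $h\to0$ at fixed $\epsilon$. Fix $0<\beta<1$.

(a) For $t\le(1-\beta)\ell$,
$$\big|\sigma(t)-\epsilon\gamma|e_x(t)|\big|\lesssim\rho+\rho^2e^{2\lambda t}.$$
At every fixed tolerance, $T(\vartheta)\ge(1-o(1))\ell$.

(b) Assume (O). Assume also $m\ne0$ in the invariant model, or $g\not\equiv0$ in the variant model. Then
$$T(\rho^\beta)=(1-\beta+o(1))\,\ell .$$
If $\sigma$ is replaced by the total standard deviation of $z$, this holds without (O).

(c) Let $m\ne0$, and let $\delta$ follow the variant model. The random constant $a=\alpha[\delta]/m$ has mean zero and standard deviation $\kappa\epsilon$. Let $\sigma_*$ be the spread of the ensemble with constant error $a$, where $a$ is set to $0$ if it is inadmissible. Then, for small $\rho$,
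$$|\sigma(t)-\sigma_*(t)|\le\rho^{1/3}\qquad\text{for all } t\le\Big(1+\frac\lambda{2L}\Big)\ell .$$

(d) If $m=0$, the invariant model has $T(\vartheta)\ge(2-o(1))\ell$ at every fixed tolerance.

*Proof.* We first show that $\mathbb E\|\delta\|^n\le C_n\rho^n$ for every $n\ge2$. This is clear in the invariant model.

In the variant model, condition on the intervals $\mathcal I_k$ between refreshes, and let $\mathcal I(s)$ be the interval containing $s$. Then $\Xi$ interpolates partial sums of independent, bounded, centred variables. The inequalities of Doob and Hoeffding bound the conditional mean of $\max_{s\le t}|\Xi(s)|^n$ by
$$C_n\epsilon^n\Big(\sum_k|\mathcal I_k\cap[0,t]|^2\Big)^{n/2}\le C_n\epsilon^n\Big(\int_0^t|\mathcal I(s)|\,ds\Big)^{n/2}.$$
The length $|\mathcal I(s)|$ is dominated by a sum of two exponential variables of mean $h$. By Minkowski's inequality, the right side has mean at most $C_n(\epsilon^2ht)^{n/2}$. Summing over $t=2^j$ with weights $2^{-jn}$ proves the moment bound.

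So, for every $\eta>0$, the event $\|\delta\|>\rho^{1-\eta}$ has probability smaller than any power of $\rho$. For $t\le2\ell$, all quantities in the theorem are bounded by a fixed power of $1/\rho$, so this event is negligible. Off it, Theorem 1 applies with $\rho^{1-\eta}$ in place of $\rho$.

The standard deviation obeys the triangle inequality, and $\eta$ is arbitrary. Hence (a), (c) and (d) follow from parts (i), (ii) and (iii) of Theorem 1. For (c), note that $\lambda\le L$ and that $\rho e^{L(t-\ell)}\le\rho^{1/2}$ on the stated interval.

In (b), the hypotheses and (8) give $c\rho\le\epsilon\gamma\le C\rho$. Fix a small $\beta'>0$. For $t\le(1-\beta-\beta')\ell$, part (a) gives $\sigma\lesssim\rho^{\beta+\beta'}$. By (O), at some time before $(1-\beta+\beta')\ell$ the leading term in (a) equals $\rho^{\beta-\beta'+o(1)}$. The remainder there is $\lesssim\rho+\rho^{2(\beta-\beta')}$, which is smaller, so $\sigma>\rho^\beta$. This proves (b). For the full state, replace $e_x$ by $e$, which has exponent $\lambda$ by (H). ∎

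At the tolerances in (b), and up to errors $o(\ell)$, the two prediction times are

$$T_{ti}=\frac1\lambda\ln\frac\vartheta\epsilon,\qquad T_{tv}=\frac1\lambda\ln\frac\vartheta\epsilon+\frac1{2\lambda}\ln\frac1h.\tag{10}$$

This explains both the common slope and the gain reported in [1]. By (9), fluctuation reduces the effective error whenever $h<h_*$.

The benefit is not universal. Suppose $m=0$, $g\not\equiv0$ and $h$ is fixed. Then (b) and Theorem 1(iii) show that the constant error has the longer prediction time.

### 3.3 Collective effects

Let several parameters carry errors $\delta_j$ with $\sup|\delta_j|\le\rho$, and define $b_j$ and $g_j$ as above. Then (5) holds without a change of variables, with $p=\sum_j\delta_jb_j$. The proof of Theorem 1 applies with $\alpha=\sum_j\int g_j\delta_j\,dt$.

For independent noises with fixed $h$, the variances of these terms add. Perturbing more parameters therefore changes the prefactor of $\sigma$, but it does not raise the exponential rate, contrary to a suggestion in [1].

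## 4 The randomness stage

We now drop (H) and take the temporal variant model with $P=\mu_2$, as in [1]. The values of $\epsilon>0$ and $h>0$ are fixed, and $\theta$ is taken modulo $2\pi$. The pair $(z,\delta)$ is a strong Markov process.

### 4.1 Vertical falls and the limit law

The vertical falls form the set
$$S=\{u=\omega=\sin\theta=0\}\cup\{v=\omega=\cos\theta=0\}.$$
It consists of four lines, which are invariant for every noise history. On each line the velocity tends to a terminal value. By the symmetry $(V,\theta)\mapsto(-V,\theta+\pi)$, it suffices to consider two of the lines.

Put $c_R=2C_R/\pi$. At the broadside-on fall $\theta=0$, $v=-U_b$, the transverse linearization is

$$I\dot u=-k_bu-(I+1-c_R)U_b\omega-\theta,\qquad J\dot\omega=U_bu-\mu_1\omega,\qquad\dot\theta=\omega,\tag{11}$$

with $U_b^2=\pi/(A+B)$ and $k_b=(A+B-2C_T)U_b/\pi$. At the edge-on fall $\theta=\pi/2$, $u=-U_e$, with $\varphi=\theta-\pi/2$, it is

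$$(I+1)\dot v=-k_ev+(I-c_R)U_e\omega+\varphi,\qquad J\dot\omega=U_ev-\mu_1\omega,\qquad\dot\varphi=\omega,\tag{12}$$

with $U_e^2=\pi/(A-B)$ and $k_e=(A-B+2C_T)U_e/\pi>0$. Neither system involves $\mu_2$.

The eigenvalues of (12) have positive product and negative sum. So one is positive and two have negative real part. The characteristic polynomial of (11) is proportional to
$$\nu(I\nu+k_b)(J\nu+\mu_1)+(I+1-c_R)U_b^2\nu+U_b,$$
which always has a negative root.

Put $a_1=(I+1-c_R)/I$ and $a_2=(I-c_R)/(I+1)$. We assume:

**(C1)** $a_1a_2\notin\{0,1,\frac19,\frac1{25},\frac1{49},\dots\}$.

**(C2)** System (11) has two eigenvalues with positive real part.

For the standard values (2) we have $k_b=0$. Routh's criterion then reduces (C2) to $0.2(I-1)U_b<(2I+1)/8$. This holds for every $I>0$, since $U_b<1.15$. Condition (C1) excludes only countably many $I$, and it holds at $I=2.2$, where $a_1a_2=3/88$.

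**Theorem 3.** Assume (C1), (C2) and $z(0)\notin S$. There are finitely many pairs $(\bar v_k,D_k)$ with $D_k>0$, and a random index $k$, such that $x(t)/t\to\bar v_k$ almost surely and, conditionally on $k$,
$$\frac{x(t)-\bar v_kt}{\sqrt t}\Longrightarrow N(0,D_k).$$
Exactly one of the following holds.

(a) The drift $\bar v_k$ is not almost surely constant. Then $\sigma(t)^2\sim t^2\operatorname{Var}\bar v_k$, and the standardized position converges to a law with finitely many atoms.

(b) The drift is almost surely constant. Then $\sigma(t)^2\sim t\,\mathbb ED_k$.

Suppose further that, for one constant error in the support of $\epsilon\xi_0$, some point $z_*\notin S$ is a limit point of the falls from a dense set of initial states. Then $x(t)/\sqrt t\Longrightarrow N(0,D)$ and $\sigma(t)^2\sim Dt$ for a single $D>0$.

The last hypothesis describes a model with a single attractor, whether fluttering or chaotic. In every case, a normal limit law and linear growth of $\sigma$ exclude each other.

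The proof needs two lemmas. In both, $\delta'\ne\delta''$ are two points in the support of $\epsilon\xi_0$.

### 4.2 The torque noise reaches every variable

**Lemma 1.** Every $z\notin S$ has a neighbourhood $\mathcal U$ with the following property. From any state in $\mathcal U$ and any current noise value, the law of $(z(1),\,x(1)-x(0),\,\delta(1))$ dominates $c\mathcal P$. Here $\mathcal P$ is a fixed product of a uniform law on a ball disjoint from $S$, a uniform law on an interval, and a law for $\delta$.

*Proof. Step 1: brackets.* Work in the region $\mathcal O=\{\omega\ne0,\ V\ne0\}$, where the fields are analytic, and append the coordinate $x$. Put

$$
M=\begin{pmatrix}0&a_1\\-a_2&0\end{pmatrix},\quad
G=\begin{pmatrix}1/I&0\\0&1/(I+1)\end{pmatrix},\quad
\Omega=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad n(\theta)=\begin{pmatrix}\sin\theta\\\cos\theta\end{pmatrix}.
$$

For constant $\delta$, the field is $W_0+\omega W_1$ plus a multiple of $\partial_\omega$, where
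$$W_1=\partial_\theta+MV\cdot\partial_V,\qquad W_0=(Q(V)-Gn(\theta))\cdot\partial_V+(\Omega V\cdot n(\theta))\,\partial_x .$$
The term $Q$ collects the translational lift and the drag. It is odd and semialgebraic.

Consider the ideal generated by the difference of the fields for $\delta'$ and $\delta''$ in their Lie algebra. Let $\mathcal D$ be its span over smooth functions. The difference is a nonzero multiple of $|\omega|\omega\,\partial_\omega$, so $\partial_\omega\in\mathcal D$. Bracketing $\partial_\omega$ with the field gives $W_1\in\mathcal D$. Bracketing $W_1$ with the field gives $[W_1,W_0]\in\mathcal D$. Hence $\operatorname{ad}^j_{W_1}W_0\in\mathcal D$ for all $j\ge1$.

We claim that these last fields span the three directions $(V,x)$. Suppose a covector $(l,l_x)$ annihilates them at a point. They are the $t$-derivatives of the pull-back of $W_0$ by the flow $(\theta,V)\mapsto(\theta+t,e^{tM}V)$. By analyticity,

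$$q(t)+\phi(t)\cdot n(\theta+t)=\text{const},\tag{13}$$

where
$$q(t)=l\cdot e^{-tM}Q(e^{tM}V),\qquad\phi(t)=l_x\Omega e^{tM}V-Ge^{-tM^{\mathsf T}}l .$$
We show that $\phi\equiv0$.

Suppose $a_1a_2=\nu^2>0$, and put $t_*=\pi/\nu$. Then $e^{t_*M}=-\mathrm{Id}$, so $q(t+t_*)=q(t)$ and $\phi(t+t_*)=-\phi(t)$. Subtracting (13) at $t$ and at $t+t_*$ gives
$$\cos(t_*/2)\;\phi(t)\cdot n(\theta+t+t_*/2)=0 .$$
The cosine is nonzero by (C1). The vector $\phi$ is a combination of $\cos\nu t$ and $\sin\nu t$. Since $\nu\ne0,1$, the four products of these functions with $\cos t$ and $\sin t$ are linearly independent. Hence $\phi\equiv0$.

Suppose $a_1a_2=-\nu^2<0$. Then $q$ is a semialgebraic function of $e^{\nu t}$, so $q$ minus a constant changes sign finitely often. On the other hand $\phi=e^{\nu t}\phi_++e^{-\nu t}\phi_-$, so $\phi\cdot n(\theta+t)$ changes sign infinitely often unless $\phi\equiv0$. Again $\phi\equiv0$.

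Now $\phi(0)=0$ gives $l=l_xG^{-1}\Omega V$. Then $\dot\phi(0)=0$ gives
$$0=l_x(G^{-1}\Omega M+M^{\mathsf T}G^{-1}\Omega)V=l_x(-a_2u,\ a_1v).$$
Since $V\ne0$ and $a_1a_2\ne0$, we get $l_x=0$ and then $l=0$. Thus $\mathcal D$ spans all five directions on $\mathcal O$.

*Step 2: reaching $\mathcal O$.* A trajectory from $z\notin S$ enters $\mathcal O$ at arbitrarily small times. Indeed, the zeros of $V$ are isolated, because $\dot V=-Gn(\theta)\ne0$ at such times. Avoiding $\mathcal O$ on an interval therefore forces $\omega\equiv0$, and then $uv\equiv0$. On a subinterval $u\equiv0$ or $v\equiv0$, and (1) gives $\sin\theta=0$ or $\cos\theta=0$ respectively. The trajectory would lie in $S$.

*Step 3: minorization.* We use the following result [11, Theorem 4]. If the above ideal spans the tangent space at a point, there is a switching sequence whose end point, for any prescribed total duration, is a submersive function of the switching times somewhere. We apply it with a short duration, so that only the fields inside $\mathcal O$ matter.

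Follow $\delta'$ into $\mathcal O$, run this sequence, and continue with $\delta'$ until time $1$. The resulting end-point map is a submersion at some choice of switching times. It is jointly $C^1$ in these times, the initial state and the noise values. So it remains a submersion if the initial state and the values change slightly, or if a short first interval with an arbitrary admissible value is inserted.

By the inverse function theorem, the image of Lebesgue measure on the switching times dominates a fixed multiple of Lebesgue measure on a fixed box, uniformly over these changes. Given their number, the Poisson times are uniformly distributed. Independently of them, the values lie close to the prescribed ones with positive probability. This proves the lemma. ∎

### 4.3 Escape from the vertical falls

Let $d(z)$ be the distance from $z$ to $S$. Since $S$ is invariant and the fields are Lipschitz, in $K$ we have

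$$d(z(t))\ge e^{-Ct}d(z(0)).\tag{14}$$

**Lemma 2.** There is $r_1>0$ such that, from any $z\in K\setminus S$ and any current noise value, the first time $\tau$ with $d\ge r_1$ satisfies
$$\mathbb P(\tau>t)\le Cd(z)^{-C}e^{-ct}.$$

*Proof.* Near one line of $S$, let $s$ be the deviation from the terminal velocity and let $\zeta\in\mathbb R^3$ be the transverse coordinates. Put $\mathcal N_r=\{|s|<r,\ |\zeta|<r\}$.

The variable $s$ obeys the equation on the line up to an error $O(d)$, and $s=0$ attracts the whole line. So for each $r$ there is $r_1$ such that a path staying in $\{d<r_1\}$ lies in $\mathcal N_r$ after a fixed time. By (14), it suffices to prove the bound for the exit time from $\mathcal N_r$, for one small $r$. Below, $o(1)$ refers to $r\to0$ and is uniform in the noise.

*Step 1: coordinates.* Let $\Lambda$ be the matrix of (11) or (12). Split $\zeta=\zeta_-+\zeta_+$ into stable and unstable parts. Choose inner products in which $\Lambda$ contracts the first and expands the second at rate at least $4\lambda_0>0$.

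The local stable manifold for $\delta=0$ is a $C^1$ graph $\zeta_+=\chi(s,\zeta_-)$, with $D\chi(0)=0$ and $\chi(s,0)=0$. Put $Y=\zeta_+-\chi(s,\zeta_-)$. In $\mathcal N_r$,

$$
\begin{gathered}
\dot\zeta=\Lambda\zeta+o(1)|\zeta|,\qquad|\zeta_+-Y|=o(1)|\zeta_-|,\\
\dot Y=\Lambda Y+o(1)|Y|+\delta(t)|\omega|\omega\,(b_++o(1)),
\end{gathered}\tag{15}
$$

where $b_+$ is the unstable part of $-(\mu_2/J)\partial_\omega$. The last equation holds because $DY\cdot f$ vanishes on the graph and $DY$ does not depend on $\zeta_+$.

We have $b_+\ne0$. In (11) the stable space is a line, and $\partial_\omega$ is not an eigenvector, since $\dot\theta=\omega$. In (12), take a left eigenvector for the positive eigenvalue. If its $\omega$-component vanished, then $k_e>0$ would force its $v$-component to vanish, and then its $\varphi$-component.

*Step 2: a region of certain escape.* By (15), and because $\omega^2\le C(|\zeta_-|^2+|Y|^2)$,
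$$\frac{d}{dt}|Y|\ge3\lambda_0|Y|-C_1(|\zeta_-|^2+|Y|^2).$$
Put $R=C_1/\lambda_0$ and $\mathcal R=\{|Y|\ge R|\zeta_-|^2\}$. For small $r$, we have $\frac d{dt}|Y|\ge\lambda_0|Y|$ in $\mathcal R$. Also $|\zeta_-|$ decreases wherever $|Y|\le R|\zeta_-|^2$. So a path cannot leave $\mathcal R$ while it stays in $\mathcal N_r$.

In $\mathcal R$ we have $|Y|\ge c|\zeta|^2$. By (14), a path that enters $\mathcal R$ at time $t_1$ leaves $\mathcal N_r$ before the time

$$C\big(1+t_1+\ln(1/d(z(0)))\big).\tag{16}$$

*Step 3: entering $\mathcal R$.* Suppose the path stays in $\mathcal N_r\setminus(\mathcal R\cup S)$ during $[0,T_1]$, where $T_1\geq1$ will be fixed below. Put $d_0=|\zeta_-(0)|$. Then $|Y|\le Rd_0^2$ throughout.

Let $\hat\omega(t)$ be the $\omega$-component of $e^{t\Lambda}\zeta_-(0)/d_0$. By (15), $\omega/d_0=\hat\omega+o(1)$, and

$$
\frac{Y(T_1)}{d_0^2}=e^{T_1\Lambda}\Big[\frac{Y(0)}{d_0^2}+\int_0^{T_1}\delta(t)\,|\hat\omega|\hat\omega\,e^{-t\Lambda}b_+\,dt\Big]+o(1).\tag{17}
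$$

In (11) and (12), only the zero solution has $\omega\equiv0$ on $[0,1]$. By compactness of the unit sphere there is $j_0>0$, independent of the starting point, such that for some $t_0\in[0,1]$
$$\Big|\int_0^{t_0}|\hat\omega|\hat\omega\,e^{-t\Lambda}b_+\,dt\Big|\ge j_0 .$$

Compare two histories. The first equals $\delta'$ throughout. The second equals $\delta''$ on $[0,t_0]$ and $\delta'$ afterwards. For at least one of them, the square bracket in (17) has norm at least $2j_1$, where $j_1=|\delta''-\delta'|j_0/4$.

The norm is then at least $j_1$ on a fixed $L^1(0,T_1)$-neighbourhood of that history. This neighbourhood has probability at least some $p_0>0$, uniformly in $t_0$ and in the current noise value.

Choose $T_1$ with $e^{4\lambda_0T_1}j_1>R+1$, and then choose $r$ small. On this neighbourhood, (17) contradicts $|Y|\le Rd_0^2$. So in each time interval of length $T_1$, the path enters $\mathcal R$ or leaves $\mathcal N_r$ with conditional probability at least $p_0$. The waiting time for this has a uniform exponential tail, and (16) completes the proof. ∎

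### 4.4 Proof of Theorem 3

Cover the compact set $\mathcal C=\{z\in K:d(z)\ge r_1\}$ by finitely many neighbourhoods $\mathcal U_i$ from Lemma 1, with laws $\mathcal P_i$ and a common $c<1$. We use Nummelin's splitting [16].

When the process reaches $\mathcal C$, take the first $i$ with $z\in\mathcal U_i$ and toss a coin with success probability $c$. On success, draw the next unit step $(z,\Delta x,\delta)$ from $\mathcal P_i$. We call this a regeneration of type $i$. On failure, draw the step from the residual law. Fill in the path conditionally on the step, and repeat.

After each trial, $d\ge r_1e^{-C}$ by (14). Lemma 2 thus gives uniform exponential tails for the times between regenerations. The increments of $x$ have such tails too, since $H$ is bounded on $K$.

Each $\mathcal P_i$ is a product measure. So, given its type, the state after a regeneration is independent of the earlier types, durations and increments of $x$. The types form a finite Markov chain. It enters one of its closed classes $k$ and reaches a fixed type in that class, at a time with an exponential tail.

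Successive returns to this type give independent, identically distributed cycles. Their durations $\tau_j$ and displacements $X_j$ have exponential moments. Put
$$\bar v_k=\frac{\mathbb EX_1}{\mathbb E\tau_1},\qquad D_k=\frac{\mathbb E(X_1-\bar v_k\tau_1)^2}{\mathbb E\tau_1}.$$
The last unit step of a cycle adds to $X_1$ a uniform variable, independent of $\tau_1$ and of the rest of $X_1$. Hence $D_k>0$.

For such cycles, renewal–reward theory [17, Chapter 4] gives the strong law with mean $\bar v_k$. It also gives the central limit theorem with variance $D_k$, with convergence of the first two moments, and the law of the iterated logarithm. The initial delay and the unfinished cycle are negligible, because their lengths have exponential tails and $\dot x$ is bounded. Averaging over $k$ proves the limit law and the alternatives (a) and (b).

Finally, suppose $z_*$ exists, and let $\mathcal U_*$ and $\mathcal P_*$ be given by Lemma 1 at $z_*$. Start the process from $\mathcal P_i$, with $i$ in the closed class $k$. Its ball contains a state whose constant-error trajectory enters $\mathcal U_*$. By continuity, the process lies in $\mathcal U_*$ at some fixed time with positive probability. One unit later, the law of $(z,\delta)$ dominates a multiple of its law under $\mathcal P_*$.

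The almost sure relations
$$\lim\frac{x(t)}t=\bar v_k,\qquad\limsup\frac{x(t)-\bar v_kt}{\sqrt{2t\ln\ln t}}=\sqrt{D_k}$$
do not depend on any initial segment of the path. They therefore also hold from $\mathcal P_*$. So all closed classes have the same pair $(\bar v,D)$.

The equations are invariant under the reflection $(u,v,\omega,\theta,x)\mapsto(-u,v,-\omega,-\theta,-x)$. From the reflected law $\mathcal P_i$ the drift is $-\bar v$, and the same argument leads from this law to $\mathcal P_*$. Hence $\bar v=-\bar v=0$. ∎

## 5 Replicability of experiments

In [1], the replicability of an experiment is estimated from the amplitudes of the parameter fluctuations. Theorem 2 shows that their correlation time is needed too. Its effect is given by (8), which requires only the reference trajectory and the adjoint solution $w$.

The fitted slopes in [1] are close to 19 time units per decade of $\epsilon$, which corresponds to $\lambda\approx0.12$. By (10), each tenfold reduction of $h$ should then add about 9.5 units. The two fitted lines in [1] are about 39 units apart at $\epsilon=1\%$. (As printed, their labels are in the opposite order to the text, which we follow.) Such a gap would correspond to $h/h_*\approx10^{-4}$. This comparison is only indicative, since (10) is asymptotic.

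If noise is redrawn at every integration step, the computed prediction time should be expected to depend on the step size. Theorem 2(a) shows that it tends to infinity as $h\to0$, even at fixed $\epsilon$. A comparison with experiments should therefore use a physical value of $h$.

## 6 Conclusions

When $m\ne0$, a fluctuating parameter error acts as the single constant error $\int g\delta\,dt\big/\!\int g\,dt$, up to and beyond the prediction time. Averaging reduces its size by the factor $\kappa\sim\sqrt{h/h_*}$, and this accounts for the benefit observed in [1]. At late times, the temporal variant model cannot keep both the normal profile and the linear growth reported there. With a single attractor, its landing position is centred and normal, with width proportional to $\sqrt t$.

Theorems 1 and 2 assume the chaos hypothesis (H), which simulations support at $I=2.2$ but which we do not prove. The matching upper bound on the prediction time is proved for tolerances $\rho^\beta$. At a fixed tolerance we prove the lower bound and the equivalence of the two models. Theorem 3 needs no assumption of chaos, but it does not estimate the time at which the limit law sets in.
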